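# Every semialgebraic invariant is the shadow of a differential invariant

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a semialgebraic set is invariant under a polynomial differential equation if and only if, after adjoining linear auxiliary equations, it is the projection of a set {P₀ ≥ 0, P₁ ≥ 0, P₂ ≥ 0}, where the Pᵢ are polynomials with everywhere nonnegative Lie derivatives. For open sets one polynomial suffices, and its Lie derivative can be made a sum of squares. No compactness, robustness or smoothness is assumed. Consequently, differential induction and differential ghosts alone are complete for semialgebraic invariants, and ghosts restore differential cut elimination. We also determine exactly which invariants the classical rules prove under arbitrary evolution domains.

## 1. Introduction

Let x′ = f(x) be a polynomial differential equation on ℝⁿ, with flow φₜ and Lie derivative u̇ = ∇u·f. A set S is *invariant* if every solution starting in S stays in S as long as it exists. In differential dynamic logic this is written S → [x′=f]S. Throughout, polynomials have rational coefficients, and semialgebraic sets and functions are defined over ℚ.

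Platzer [P12] studies three proof principles.

- **Differential induction (DI).** A conjunction of inequalities Pᵢ ≥ 0 is invariant if all Ṗᵢ ≥ 0.
- **Differential cut (DC).** A proven invariant may be assumed in later proof steps.
- **Differential auxiliaries (DA), or ghosts.** S is invariant if S ↔ ∃y ψ, where ψ is invariant under an extension by equations for new variables y that do not shorten solutions.

### Best previous results

Platzer showed that DC strictly strengthens DI, so differential cut elimination fails, and that DA strictly strengthens DI with DC [P12]. Liu, Zhan and Zhao showed that invariance of a given semialgebraic set is decidable [LZZ].

Platzer and Tan proved that induction, cuts and linear ghosts together are complete for *algebraic* invariants, those defined by equations [PT18, PT20]. To obtain completeness for *semialgebraic* invariants they added axioms for existence, uniqueness and real induction. The recent axiomatization of Panja and Platzer [PP] also rests on these axioms. To my knowledge, it was unknown whether the three original principles suffice, and whether cuts are needed once ghosts are available.

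In control theory, a function P with Ṗ ≥ 0 is used as a *barrier certificate*. Converse theorems producing smooth certificates assume robustness or similar conditions; see Ratschan [Ra]. The completeness results for sum-of-squares search on unbounded domains in [W+] assume that a certificate of the required form exists.

### New results

A *ghost extension* is obtained by successively adjoining blocks y′ = Gy + g. Here y consists of one or two new variables, and the entries of G and g are polynomials in the earlier variables. By linearity, solutions of the extension exist as long as the underlying solution does. Such ghosts are allowed in both [P12] and [PT18].

The *shadow* sh Z of a set Z in the extended space is its projection to the original space. Shadows of invariants are invariant.

**Theorem A.** A semialgebraic set S is invariant if and only if there are a ghost extension and polynomials P₀, P₁, P₂ such that

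$$\dot P_0,\dot P_1,\dot P_2\ge0\ \text{ everywhere},\qquad S=\operatorname{sh}\{P_0\ge0,\ P_1\ge0,\ P_2\ge0\}.$$

**Theorem B.** Every open semialgebraic invariant equals sh{P ≥ 0} for a single polynomial P on a ghost extension, with Ṗ a sum of squares of polynomials.

These certificates can be computed, by enumeration and Tarski's decision procedure.

**Corollary C (completeness and differential cut elimination).** For semialgebraic Pre and Post, the following are equivalent.

1. Pre → [x′=f]Post is provable in the full calculus of [P12].
2. Some semialgebraic invariant S satisfies Pre ⊆ S ⊆ Post.
3. The formula has a proof with one use of DA, one use of DI and no differential cut.

Now add a semialgebraic evolution domain H. A *run* of x′=f & H is a solution on [0,T] that stays in H. Call a solution on [0,T] a *weak run* if it lies in H at both endpoints and at all but finitely many other times. For closed H the two notions agree.

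Let 𝒦 be the calculus with the following ingredients:

- the rules dI, dC, dW, dG of [PT18, Theorem 1], namely induction, cut, weakening (H holds after evolving) and linear ghosts;
- first-order logic with real arithmetic, and normal modal reasoning;
- preservation of formulas whose variables do not evolve;
- the Barcan formula ∀b[α]ψ → [α]∀bψ, for b not occurring in α.

**Theorem D.** For semialgebraic S and H, the formula S → [x′=f & H]S is provable in 𝒦 if and only if every weak run starting in S ends in S. For closed H, every semialgebraic invariant is provable, and dC is not needed.

So the additional axioms of [PT18] are unnecessary for semialgebraic invariants on closed domains. On general domains some addition is necessary: x>0 → [x′=−1 & x≠0] x>0 is valid, but it fails for weak runs.

Platzer and Tan call the search for invariants "the only remaining challenge" [PT18]. As a complement, proved by standard Diophantine methods, we show that this search is undecidable. Related results on stability appear in [K, SLL].

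**Theorem E.** There are a fixed polynomial field f and a fixed open semialgebraic set Post such that the following two sets of rational points are recursively inseparable: those contained in a semialgebraic invariant inside Post, and those whose solution leaves Post. In particular, the conditions of Corollary C are undecidable, and there is no computable bound on the size of a certificate.

**Outline.** Section 3 separates an invariant from its complement by a monotone, piecewise rational C¹ function. Section 4 turns that function into a polynomial using ghosts. Section 6 handles trajectories that start on the boundary or run inside it.

## 2. Preliminaries

Sets and functions are identified with their pullbacks to ghost extensions. We use the following standard facts [BCR, §§2.2, 2.6, 2.7, 9.1]; for (S3) over ℚ see [D].

**(S1)** First-order definable sets are semialgebraic. Every semialgebraic set is a projection of the zero set of a polynomial.

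**(S2)** A continuous semialgebraic function on a closed semialgebraic set is bounded by (2+|x|²)ᵏ for some k. So is a monotone semialgebraic function on [0,∞).

**(S3)** Every closed semialgebraic set has the form ⋃ᵢ⋂ⱼ{gᵢⱼ ≥ 0} with finitely many polynomials gᵢⱼ.

**(S4)** If g is continuous and semialgebraic on ℝᵐ with nonempty zero set C, there is an integer L ≥ 1 such that dist(x,C)ᴸ = O(|g(x)|) on every bounded set.

**(S5)** A closed semialgebraic set has a finite semialgebraic partition Σ₁,…,Σᵣ with every Σ₁∪…∪Σᵢ closed. It can be chosen to refine a given finite semialgebraic partition, and to make a given semialgebraic function continuous on each part.

We also use the Noetherian argument of [LZZ].

**(S6)** For a finite family of polynomials there is N ≥ 2 such that p⁽ᴺ⁺¹⁾ lies in the ideal (p, ṗ, …, p⁽ᴺ⁾) for each member p. Hence $w_p=\sum_{j\le N}(p^{(j)})^2$ satisfies $|\dot w_p|\le Kw_p$ for a polynomial K. Along a trajectory, therefore, either p vanishes identically or all its zeros have order at most N.

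**Lemma 1 (gauges).** Let Φ(x,ε) be a semialgebraic condition. Suppose that for each R there is ε_R > 0 such that Φ holds when |x| ≤ R and 0 < ε < ε_R. Then for large k, the function ε(x) = (2+|x|²)⁻ᵏ satisfies Φ(x,ε(x)) and $|\dot\varepsilon|\le\sqrt\varepsilon$ everywhere.

*Proof.* The largest admissible ε_R ≤ 1 is a positive, nonincreasing semialgebraic function of R. Apply (S2) to its reciprocal. Also $|\dot\varepsilon|/\sqrt\varepsilon\le k(2+|x|^2)^{d-k/2}$ for some d independent of k, and this is at most 1 for large k. ∎

Part (a) of the next lemma is a cut-free form of the Darboux ghost argument of [P12, PT18].

**Lemma 2.**

(a) Suppose polynomials h, g satisfy ḣ ≥ gh everywhere. Then {h ≥ 0} = sh{P ≥ 0} for a polynomial P on a ghost extension with Ṗ ≥ 0 everywhere. If h ≤ 0 everywhere, so is P.

(b) Let D be closed and semialgebraic. Let u and m ≥ 0 be polynomials with u > 0 on D∩{m=0}. Then u + Λm > 0 on D for some positive polynomial Λ.

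*Proof.* (a) Adjoin y′ = −gy/2 and z′ = gz/2, and put P = y²h − (yz−1)². Then Ṗ = y²(ḣ − gh) ≥ 0. Since P = −1 when y = 0, the inequality P ≥ 0 implies h ≥ 0. Conversely, take y = z = 1.

(b) Use (S2) to bound (1−u)/m on the closed set D∩{u ≤ 0}. ∎

## 3. Monotone separating functions

Let ℰ be the smallest ring of functions on ℝᵐ that contains the polynomials, is closed under u ↦ u|u|, and contains 1/u whenever it contains a nowhere vanishing u. Its elements are C¹ and semialgebraic, and these rings are closed under composition. With u, the ring contains u₊² = (u² + u|u|)/2.

For a closed set C written as in (S3), the function

$$g_C=\prod_i\sum_j(-g_{ij})_+^2\in\mathcal E$$

is nonnegative and vanishes exactly on C. The function

$$\beta(s)=\frac{(2-s)_+^2}{(2-s)_+^2+(s-1)_+^2}$$

is nonincreasing, equals 1 for s ≤ 1, and equals 0 for s ≥ 2. For disjoint closed semialgebraic C and C′, the function $\beta(3g_C/(g_C+g_{C'}))\in\mathcal E$ equals 1 near C and 0 near C′.

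We first construct a bump function around C that increases along the flow only away from a given set A.

**Lemma 3.** Let A, C, G be closed semialgebraic sets with C∩G = ∅. Let q be a polynomial with q = 0 and q̇ > 0 on C. Suppose there is an integer N ≥ 1 such that, uniformly for c in compact subsets of C,

$$\operatorname{dist}(\varphi_{-s}c,A)\ge s^N\quad\text{for all small }s>0.\tag{1}$$

Then there are ψ ∈ ℰ with values in [0,1] and a closed semialgebraic set F disjoint from A such that ψ = 1 near C, ψ = 0 on G, and $\dot\psi\le0$ outside F.

*Proof.* We may assume C ≠ ∅. Choose a closed semialgebraic neighbourhood C′ of C inside {q̇ > 0}. The function $\omega=\dot q/(\dot q^2+g_{C'})\in\mathcal E$ equals 1/q̇ on C′.

Put ∂u = u̇/q̇, so that ∂q = 1. The vector ∂ʲx is polynomial in x and 1/q̇. Let Xⱼ be the result of replacing 1/q̇ by ω. Take L from (S4) for g_C, and put

$$J=L(N+1),\qquad \pi=\sum_{j=0}^{J}\frac{(-q)^j}{j!}X_j,\qquad \gamma=g_C\circ\pi .$$

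The map π is a truncated Dixmier map: it approximates projection along the flow onto {q=0}. In the interior of C′ its derivative telescopes to

$$\partial\pi=\frac{(-q)^J}{J!}\,\partial^{J+1}x .\tag{2}$$

*Claim.* Fix R. For all small ε > 0, every x with |x| ≤ R, |q(x)| ≤ 2ε and γ(x) ≤ 4εᴶ satisfies:

- (a) x ∉ G;
- (b) $\dot q/\varepsilon+\dot\gamma/\varepsilon^J>(2+4J)/\sqrt\varepsilon$;
- (c) if q(x) ≤ −ε, then x ∉ A.

In proving this, constants may depend on R. We have π(x) = x + O(ε). By (S4), π(x) = c + O(εᴺ⁺¹) for some c ∈ C. So x is within O(ε) of a fixed compact part of C. This gives (a). It also shows that a ball of fixed radius around x lies in the interior of C′, with q̇ bounded below there by a positive constant. By (2), $\dot\gamma=O(\varepsilon^J)$, which gives (b).

For (c), the trajectory of x reaches a point x* with q(x*) = 0 after a time s > 0 comparable to ε. Since π(x*) = x*, equation (2) gives

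$$x^*=\pi(x)+O(\varepsilon^{J+1})=c+O(\varepsilon^{N+1}).$$

Hence x = φ₋ₛc + O(εᴺ⁺¹), and (1) gives x ∉ A. This proves the claim.

By Lemma 1, the claim holds for all x with a gauge ε = ε(x). Put

$$\ell=\frac q\varepsilon+\frac{\gamma}{\varepsilon^J},\qquad \psi=\beta(\ell)\,\beta(-q/\varepsilon),$$

$$\Theta=\{\ell\le2,\ q\ge-2\varepsilon\},\qquad F=\Theta\cap\{q\le-\varepsilon\}.$$

Then ψ = 1 near C, and ψ = 0 outside the closed set Θ. On Θ we have |q| ≤ 2ε and γ ≤ 4εᴶ. So Θ misses G, and F misses A. Moreover, on Θ,

$$\dot\ell=\frac{\dot q}{\varepsilon}+\frac{\dot\gamma}{\varepsilon^J}-\frac{\dot\varepsilon}{\varepsilon}\Big(\frac q\varepsilon+\frac{J\gamma}{\varepsilon^J}\Big)>0$$

by (b). Near a point of Θ∖F we have ψ = β(ℓ), so $\dot\psi\le0$ at that point. ∎

Say that x has *no past in A* if φ₋ₛx ∉ A for all small s > 0. Say that x has *no future in B* if φₛx ∉ B for all small s > 0.

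**Proposition 4.** Let A₀ ⊆ A and B₀ ⊆ B be closed semialgebraic sets with A₀∩B₀ = ∅. Suppose that:

- (i) every point of A∩B has no past in A or no future in B;
- (ii) points of A₀∩B have no future in B, and points of B₀∩A have no past in A.

Then some U ∈ ℰ with values in [0,1] satisfies U = 1 on A₀, U = 0 on B₀, and $\dot U\ge0$ on A∪B.

*Proof.* **Stratification.** Write A and B as in (S3), and take N from (S6) for the polynomials g that occur. The signs of the g⁽ʲ⁾(c), j ≤ N, determine the signs of the g just before and just after c on its trajectory. So "no past in A" is a semialgebraic condition.

Put Σ = A∩B. Let Σ⁻ consist of the points of Σ∖A₀ with no past in A, and let Σ⁺ = Σ∖Σ⁻. By (i) and (ii), points of Σ⁺ have no future in B and are not in B₀.

Let c ∈ Σ⁻. Since c ∈ A, some g is negative just before c and vanishes at c, to an order j with 1 ≤ j ≤ N. One of the two polynomials q = ±g⁽ʲ⁻¹⁾ then has q(c) = 0 and q̇(c) > 0. Only finitely many q arise in this way.

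Each intersection in the description of A contains a polynomial that is negative just before c. Its value at φ₋ₛc is at most −κsᴺ for some κ > 0 and small s. Polynomials are locally Lipschitz, so dist(φ₋ₛc, A) ≥ κ′sᴺ for some κ′ > 0 and small s.

Let T(s,c) be the Taylor polynomial of degree N+1 of s ↦ φₛc. There is then a largest θ(c) ∈ (0,1] such that

$$\operatorname{dist}(T(-s,c),A)\ge2s^{N+1}\quad\text{for }0<s\le\theta(c).$$

The function θ is semialgebraic. The Taylor error is O(sᴺ⁺²), locally uniformly in c. Hence (1), with exponent N+1, holds on every closed subset of Σ⁻ on which θ is continuous.

Treat Σ⁺ symmetrically, with −f and B. By (S5), partition Σ into Σ₁,…,Σᵣ with closed initial unions, so that each part lies in Σ⁻ or Σ⁺, admits a single q, and has continuous θ.

**Bump functions.** We construct ψᵢ and Fᵢ recursively, with Fᵢ∩Σ = ∅. Let Oᵢ be the interior of {ψᵢ = 1}. We maintain Σ₁∪…∪Σᵢ ⊆ O₁∪…∪Oᵢ. At step i, the set

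$$C_i=(\Sigma_1\cup\dots\cup\Sigma_i)\setminus(O_1\cup\dots\cup O_{i-1})$$

is closed and contained in Σᵢ.

- If Σᵢ ⊆ Σ⁻, put κᵢ = 0 and apply Lemma 3 to Cᵢ with G = A₀∪F₁∪…∪Fᵢ₋₁.
- If Σᵢ ⊆ Σ⁺, put κᵢ = 1 and apply Lemma 3 to Cᵢ, with −f and B in place of f and A, and with G = B₀∪F₁∪…∪Fᵢ₋₁. Then $\dot\psi_i\ge0$ outside Fᵢ, and Fᵢ∩B = ∅.

**Assembly.** Put O = ⋃Oᵢ ⊇ Σ. The closed sets (A∖O)∪A₀ and (B∖O)∪B₀ are disjoint. Choose Uᵣ ∈ ℰ with values in [0,1], equal to 1 near the first and 0 near the second. Define

$$U_{i-1}=(1-\psi_i)U_i+\kappa_i\psi_i,\qquad U=U_0 .$$

On A₀, every ψᵢ with κᵢ = 0 vanishes, so U = 1. Likewise U = 0 on B₀. Finally,

$$\dot U=\sum_i\Big(\prod_{j<i}(1-\psi_j)\Big)(\kappa_i-U_i)\dot\psi_i+\Big(\prod_j(1-\psi_j)\Big)\dot U_r .$$

The last term vanishes on A∪B: the product vanishes on O, and Uᵣ is locally constant at points of (A∪B)∖O.

Suppose the i-th summand is negative at x ∈ A∪B, say with κᵢ = 0. Then $\dot\psi_i(x)>0$, so x ∈ Fᵢ and therefore x ∈ B. Since the summand is nonzero, x ∉ Oⱼ for j ≤ i. For j > i we have ψⱼ(x) = 0, because x ∈ Fᵢ. Thus x ∈ B∖O and Uᵢ(x) = Uᵣ(x) = 0. The summand is then zero, a contradiction. The case κᵢ = 1 is symmetric. ∎

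## 4. Making the function polynomial

**Proposition 5.** Let D be closed and semialgebraic. Let U ∈ ℰ have values in [0,1] and satisfy $\dot U\ge0$ on D. Then there is a polynomial p on a ghost extension such that

$$\dot p>0\ \text{ on }D\cap\{p=0\},\qquad \{U=1\}\subseteq\operatorname{sh}\{p>0\}\subseteq\{U>0\}.$$

We approximate U using square roots, as in Mostowski's separation theorem [BCR, §2.7]. We then remove the roots one at a time.

A *regular* function is a quotient of polynomials whose denominator has no real zero. A function on ℝᵐ has *depth at most k* if it has the form

$$\Phi(x,r_1,\dots,r_k),\qquad r_i=\sqrt{a_i(x,r_1,\dots,r_{i-1})},$$

where Φ is regular on ℝᵐ⁺ᵏ and each aᵢ is regular and positive on ℝᵐ⁺ⁱ⁻¹. Such functions are smooth and semialgebraic.

Call V *rising* if V < 1 everywhere and $\dot V>0$ on D∩{V ≥ 0}.

**Lemma 6.** If V is rising and has depth at most k ≥ 1, then some ghost extension carries a rising function Ṽ of depth at most k−1 with sh{Ṽ > 0} = {V > 0}.

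*Proof.* Treating r₁ as a variable, write V = W(x,√a), where W has depth at most k−1 on ℝᵐ⁺¹. We may take a to be a positive polynomial, since √(b/c) = √(bc)/c for c > 0.

Replace W by W/(1+W²). This preserves the depth, the sign of V and the rising property, because s/(1+s²) has positive derivative on [0,1). Now W ≤ 1/2 everywhere.

**Step 1: we may assume W(x,r) < 0 for r ≤ 0.** Adjoin the scalar ghosts

$$w'=\lambda(\dot a-4aw),\qquad \zeta'=-w\zeta,$$

where λ(x) is a positive polynomial to be chosen. Put g = ȧ/(4a), e = w − g and τ = √a ζ². Then $\dot e=-4a\lambda e-\dot g$ and $\dot\tau=-2e\tau$. Define

$$W_1=W(x,r)-e^2-(r\zeta^2-1)^2,\qquad V_1=W_1|_{r=\sqrt a}=V-e^2-(\tau-1)^2 .$$

The function W₁ has depth at most k−1, is at most 1/2, and is negative for r ≤ 0. The maximum of V₁ over (w,ζ) is V, so sh{V₁ > 0} = {V > 0}.

Where V₁ ≥ 0 we have V ≥ 0 and |τ(τ−1)| ≤ 2. Hence, at such points,

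$$\dot V_1=\dot V+8a\lambda e^2+2e\dot g+4e\tau(\tau-1)\ \ge\ \dot V-\frac{(|\dot g|+4)^2}{8a\lambda}.$$

By (S2), some λ makes the right side positive on the closed set D∩{V ≥ 0}. So V₁ is rising. Rename (x,w,ζ), W₁, V₁ as x, W, V.

**Step 2: tracking the root.** We use a continuous form of power iteration. With a new positive polynomial λ(x), adjoin the block

$$u'=\lambda av,\qquad v'=\lambda u,$$

and put

$$n=u^2+av^2,\qquad \rho=\frac{2\sqrt a\,uv}{1+n},\qquad Z=1-\rho^2 .$$

Both √a ρ and Z are regular functions. Differentiation gives

$$\dot\rho=2\lambda\sqrt a\Big(\frac n{1+n}-\rho^2\Big)+\frac{\dot a\rho}{2a}\cdot\frac{1+u^2-av^2}{1+n}.$$

We have |ρ| ≤ n/(1+n). The last fraction has absolute value at most √Z, because (1+u²−av²)² + 4au²v² ≤ (1+n)². Consequently, where ρ > 0 and Z ≤ 1/2,

$$-\dot Z=2\rho\dot\rho\ \ge\ 4\lambda\sqrt a\,\rho^2(1-\rho)-\frac{|\dot a|}{a}\sqrt Z\ \ge\ \lambda\sqrt a\,Z-\frac{|\dot a|}{a}\sqrt Z .\tag{3}$$

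Let G(x,Z) = W(x,√(a(1−Z))), so that G(x,0) = V. By (S2), choose a polynomial μ(x) that bounds both 1+|G_Z| and |∇ₓG_Z·f| for 0 ≤ Z ≤ 1/2. It does not depend on λ. Define

$$\tilde V=W(x,\sqrt a\,\rho)-\mu Z .$$

This function has depth at most k−1, and Ṽ < 1.

Suppose Ṽ ≥ 0. Then ρ > 0 by Step 1, and Z ≤ 1/2 since W ≤ 1/2 and μ ≥ 1. Hence Ṽ = G(x,Z) − μZ ≤ V. Conversely, Ṽ → V as u = √a v → ∞. Thus sh{Ṽ > 0} = {V > 0}.

On {Ṽ ≥ 0} we have 1 ≤ μ − G_Z ≤ 2μ. Put $b=\mu+|\dot\mu|+2\mu|\dot a|/a$. By (3) and Z ≤ √Z,

$$\dot{\tilde V}=\nabla_xG\cdot f-\dot\mu Z-(\mu-G_Z)\dot Z\ \ge\ \dot V+\lambda\sqrt a\,Z-b\sqrt Z\ \ge\ \dot V-\frac{b^2}{4\lambda\sqrt a}.$$

By (S2), some λ makes the right side positive on D∩{V ≥ 0}. ∎

*Proof of Proposition 5.* In an expression for U, replace every operation u|u| by u√(u²+ε²), and every 1/u by u/(u²+ε²). By induction on the expression, this yields a C¹ semialgebraic function Û(x,ε) on ℝᵐ⁺¹ with Û(x,0) = U(x).

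Adjoin a clock t′ = 1. On bounded sets of (x,t), all small ε > 0 satisfy

$$|\hat U-U|<\tfrac14,\qquad |\nabla_x\hat U\cdot f-\dot U|+|\partial_\varepsilon\hat U|\sqrt\varepsilon<\tfrac14(1+t^2)^{-3/2}.$$

Take a gauge ε(x,t) for these conditions from Lemma 1, and put

$$V=\hat U(x,\varepsilon(x,t))-\frac12+\frac{t}{4\sqrt{1+t^2}} .$$

Then V has finite depth, V < 1, and $\dot V>0$ on D. Also V > 0 where U = 1, and V < 0 where U = 0.

Repeated use of Lemma 6 gives a rising regular function p/a, with a > 0, whose positivity set has shadow {V > 0}. Its numerator p has the required properties. ∎

## 5. Open invariants: proof of Theorem B

Let S be an open semialgebraic invariant. We may assume S ≠ ℝⁿ. Put d(x) = min(1, dist(x,Sᶜ)). Choose a polynomial K ≥ 0 with |f(x)−f(z)| ≤ K(x)|x−z| whenever |x−z| ≤ 1. For x ∈ S and s ↓ 0,

$$d(\varphi_{-s}x)\le(1+K(x)s+o(s))\,d(x).$$

This is trivial if d(x) = 1. Otherwise take a nearest point z ∈ Sᶜ and note that φ₋ₛz ∈ Sᶜ by invariance.

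Adjoin y′ = (K+1)y. By the displayed inequality, points with yd = 1 have no past in {yd ≥ 1}. Apply Proposition 4 with

$$A=\{yd\ge1\},\quad B=\{yd\le1\},\quad A_0=\{yd\ge2\},\quad B_0=\{yd\le0\},$$

and then Proposition 5 with D the whole space. We obtain a polynomial p with S = sh{p > 0} and ṗ > 0 on {p = 0}. Write x for all the variables so far.

**The sum of squares.** By Lemma 2(b), h = ṗ + Λp² is positive everywhere for some polynomial Λ. The formal Positivstellensatz for ℚ[x] [BCR, §4.4] gives sh = 1 + s₁, where s and s₁ are sums of squares. Put a = 1 + s + s₁. Then ah = 1 + s₁ + sh², so a²h = 1 + s₂ with s₂ a sum of squares.

Adjoin w′ = λe, where e = 1 − aw and λ(x) is to be chosen. Put p₁ = p − e². Then sh{p₁ > 0} = S, and ṗ₁ = ṗ + 2ȧwe + 2λae².

Work in the ring R = ℚ[x,w]/(p₁), where p = e². Modulo e we have ṗ ≡ h ≡ w²(1+s₂). Hence, for some c ∈ R independent of λ,

$$\dot p_1=w^2s_2+w^2+ec+2\lambda ae^2=w^2s_2+\Big(w+\frac{aec}2\Big)^2+e^2(2\lambda a-c_1),\tag{4}$$

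where c₁ = a²c²/4 − c. The second equality uses 1 = aw + e.

Write r ⪯ r′ if r′ − r is a sum of squares in R. Call r *bounded* if r² ⪯ σ for some sum of squares σ in ℚ[x]. The bounded elements form a ring containing ℚ[x]. This ring contains e, since e² = p ⪯ 1 + p². It therefore contains aw = 1 − e, and also w, since w² ⪯ a²w². So every element of R is bounded.

Choose a sum of squares λ in ℚ[x] with 1 + c₁² ⪯ λ. Then c₁ ⪯ 2λa, so (4) is a sum of squares in R. That is, ṗ₁ = Q + gp₁ for polynomials g and Q, with Q a sum of squares.

Finally adjoin η′ = −gη/2 and put P = η²p₁ − 1. Then Ṗ = η²Q and sh{P ≥ 0} = S. ∎

*Remark.* One polynomial does not suffice in general. Take f = (1,0) and S = {x₁ ≥ 0, x₂ = 0}, and suppose S = sh{P ≥ 0} with Ṗ ≥ 0. The open set {P > 0} must be empty. So P vanishes on the forward half of some trajectory, and by analyticity on all of it. The shadow then contains the whole x₁-axis, a contradiction.

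## 6. General invariants

### 6.1 The start of a trajectory

**Lemma 7.** Let N ≥ 2. There are a polynomial Λ(x) ≥ 1 and a polynomial h(x,σ,c) with the following properties in the extension σ′ = Λ(x), c′ = 0, where c ∈ ℝⁿ.

1. ḣ ≥ gh everywhere, for some polynomial g.
2. h(c,0,c) = 0, and h ≥ 0 implies σ ≥ 0.
3. Let χ be the flow of f/Λ. For fixed c and small σ ≥ 0, the inequality h ≥ 0 implies $x=\chi_\sigma(c)+O(\sigma^{N+1/2})$.

*Proof.* Take Λ = Λ₀(1+|x|²)ᵈ with d and the constant Λ₀ large. Then F = f/Λ has bounded derivatives of every order, is 1-Lipschitz, and satisfies |F| ≤ 1.

Let T(σ,c) be the Taylor polynomial of degree N of σ ↦ χ_σ(c). Its coefficients of σ,…,σᴺ are bounded functions of c, with powers of Λ(c) as denominators. For some constant C,

$$|F(T)-T_\sigma|\le C|\sigma|^N\quad\text{for all }\sigma,c .$$

This follows from Taylor's theorem for |σ| ≤ 1, and from the degree of T for |σ| ≥ 1.

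Put E = |x−T|² and ∂u = u̇/Λ(x), so that ∂σ = 1. Then

$$\partial E\le2\sqrt E\,\big(\min(\sqrt E,2)+C|\sigma|^N\big).$$

Fix a rational M ≥ (2+C)² + 4. Put k(σ) = M(σ²ᴺ⁺¹ + σ²ᴺ⁺³) and h₀ = k − E.

For σ ≤ 1 we have ∂E ≤ 3E + C²σ²ᴺ and k′ − 3k ≥ Mσ²ᴺ. So ∂h₀ ≥ 3h₀.

For σ ≥ 1 we have ∂E ≤ E/σ + (2+C)²σ²ᴺ⁺¹ and k′ − k/σ ≥ Mσ²ᴺ⁺¹. So

$$\partial h_0\ge4-|h_0|\ge3h_0-h_0^2 .$$

Thus ∂h₀ ≥ 3h₀ − h₀² everywhere. Clear denominators by putting h = Λ(c)ʲh₀ for large j. The factor is at least 1 and constant in time, so ḣ ≥ Λ(x)(3−h)h. This is property 1. Properties 2 and 3 follow because h ≥ 0 means |x−T|² ≤ k(σ). ∎

### 6.2 Invariant strata

This subsection serves both Theorem A, where H = ℝⁿ, and Theorem D. Assume that every weak run of x′=f & H starting in S ends in S.

Let 𝒫 be a finite family of polynomials whose signs determine S and H. Take N and the wₚ from (S6). For I ⊆ 𝒫 put

$$X_I=\{w_p=0\text{ for }p\in I,\quad w_p\ne0\text{ for }p\notin I\}.$$

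These sets partition ℝⁿ and are invariant in both time directions. Fix I.

The product $w=\prod_{p\notin I}w_p$ satisfies |ẇ| ≤ Kw for a polynomial K ≥ 0. Adjoin y′ = Ky, so that y²w is nondecreasing. Adjoin also constants z, meaning z′ = 0, and let γ(z) be a polynomial to be specified later. Further ghosts may be present. Put

$$\nu=\gamma^2+\sum_{p\in I}w_p,\qquad Y=\{\nu=0\},\qquad D=Y\cap\{y^2w\ge1\},$$

$$A=\overline{D\cap H\cap S},\qquad B=\overline{(D\cap H)\setminus S}.$$

The set Y is invariant in both directions, and D is closed and lies over X_I.

Let ξ ∈ D. Members of I vanish on Y. The other members of 𝒫 are nonzero at φₜξ for all small t ≠ 0, with signs depending only on the sign of t. This gives two dichotomies, in which interiors are relative to Y.

- **(−)** Either ξ has no past in A, or φₜξ is interior to H∩S for all small t < 0.
- **(+)** Either ξ has no future in B, or φₜξ is interior to H∖S for all small t > 0.

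**Lemma 8.** Let A₀ ⊆ D∩H∩S and B₀ ⊆ B be disjoint closed semialgebraic sets, and suppose that points of B₀ have no past in A. Then a further ghost extension carries polynomials P₀ ≤ 0 and P₂ such that

$$A_0\cap\{y^2w\ge2\}\ \subseteq\ \operatorname{sh}\{P_0\ge0,\ P_2\ge0\}\ \subseteq\ D\setminus B_0 .$$

Here sh projects away only the further ghosts. Moreover, Ṗ₀ ≥ 0 everywhere, and Ṗ₂ ≥ 0 on H∩{P₀ ≥ 0}. If H is closed, then Ṗ₂ ≥ 0 on all of H.

*Proof.* The second alternatives in (−) and (+) cannot both hold, since together they give a weak run leaving S. For the same reason, points of A₀ have no future in B. So Proposition 4 applies and gives a function U.

Put U₁ = U·(1 − β(y²w)). Its second factor is nondecreasing along the flow and vanishes where y²w ≤ 1. Hence $\dot U_1\ge0$ on H∩Y, and by continuity on its closure.

Let H* = H if H is closed, and let H* be the closure of H∩Y otherwise. In both cases H*∩Y is the closure of H∩Y. Proposition 5 gives a polynomial p with

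$$\{U_1=1\}\subseteq\operatorname{sh}\{p>0\}\subseteq\{U_1>0\},\qquad \dot p>0\ \text{ on }H^*\cap\{p^2+\nu=0\}.$$

By Lemma 2(b), ṗ + Λ(p²+ν) > 0 on H* for some polynomial Λ. Adjoin

$$\eta'=\tfrac12\Lambda p\,\eta,\qquad \rho'=\eta^2\Lambda\nu,$$

and put P₂ = η²p + ρ − 1. Then Ṗ₂ = η²(ṗ + Λp² + Λν) ≥ 0 on H*.

By (S6), the Lie derivative of ν + ρ² is at most K′ν, and hence at most K′(ν+ρ²), for a polynomial K′ ≥ 0. Lemma 2(a), applied to −(ν+ρ²), gives P₀ ≤ 0 with Ṗ₀ ≥ 0 such that {P₀ ≥ 0} projects onto {ν = ρ = 0}.

Therefore sh{P₀ ≥ 0, P₂ ≥ 0} = Y∩sh{p > 0}. The stated inclusions follow from those for p. Finally, H∩{P₀ ≥ 0} ⊆ H∩Y ⊆ H*. ∎

### 6.3 Proof of Theorem A

If the Pᵢ exist, then S is the shadow of an invariant, hence invariant.

Conversely, let S be invariant. Use §6.2 with H = ℝⁿ, fix I, and take h from Lemma 7. Let Γ be the semialgebraic set of pairs (c,δ) with c ∈ S∩X_I and δ > 0 such that, for all x and σ,

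$$x\in X_I,\quad \sigma<\delta,\quad h(x,\sigma,c)\ge0\quad\Longrightarrow\quad x\in S .\tag{5}$$

*Every c ∈ S∩X_I admits such a δ.* If σ = 0, then h ≥ 0 forces x = c. Let σ > 0 be small. For p ∉ I, the function σ ↦ p(χ_σc) has order at most N at 0. By Lemma 7(3), p therefore has the same sign at x as at χ_σc. For p ∈ I, both values are zero. Since χ_σc ∈ S, we get x ∈ S.

By (S1), choose constants z = (c,δ,z₁) and a polynomial γ whose zero set projects onto Γ. Include the ghost σ, and put

$$A_0=D\cap\{x=c,\ \sigma=0\},\qquad B_0=B\cap\{\sigma\ge\delta\}.$$

These sets are closed and disjoint, and A₀ ⊆ S.

Every ξ ∈ B has no past in A. Otherwise, by (−), some φₜξ with t < 0 is interior to S relative to Y. By invariance, ξ is then also interior to S relative to Y, contradicting ξ ∈ B.

So Lemma 8 gives P₀ and P₂. Lemma 2(a), applied to h with separate ghosts, gives P₁. All three Lie derivatives are nonnegative everywhere.

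*The shadow of {P₀, P₁, P₂ ≥ 0} in ℝⁿ is S∩X_I.* Given x ∈ S∩X_I, take c = x, suitable δ and z₁, σ = 0, and y large. This point lies in A₀∩{y²w ≥ 2} and has h = 0, so it lifts to the set. Conversely, a point of the set lies over D∖B₀ and has h ≥ 0. In particular x ∈ X_I. If σ < δ, then x ∈ S by (5). If σ ≥ δ, the point is not in B, so again x ∈ S.

It remains to combine the strata. Write $P_i^I$ for the polynomials just constructed, using disjoint sets of ghosts for different I. Adjoin constants e_I and put

$$P_0=\sum_Ie_I^2P_0^I-\Big(\sum_Ie_I^2-1\Big)^2-\sum_{I\ne I'}e_I^2e_{I'}^2,\qquad P_i=\sum_Ie_I^2P_i^I\quad(i=1,2).$$

Their Lie derivatives are nonnegative. Since all $P_0^I\le0$, the inequality P₀ ≥ 0 says that one e_I is ±1, the others vanish, and $P_0^I\ge0$ for that I. The shadow is therefore ⋃_I(S∩X_I) = S. ∎

## 7. Proof-theoretic consequences

### Proof of Corollary C

(2)⇒(3). Let ψ be the conjunction P₀ ≥ 0 ∧ P₁ ≥ 0 ∧ P₂ ≥ 0 from Theorem A. One use of DI proves ψ invariant in the extension. Real arithmetic proves S ↔ ∃y ψ, so DA gives S → [x′=f]S. Ordinary logical cuts and generalization give the formula.

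(3)⇒(1) is immediate.

(1)⇒(2). We adapt the idea of the "differential invariance base" lemma of [P12]. In that calculus, the rules DI, DW, DC and DA all have conclusions of the form F → [α]F. Let Fᵢ → [αᵢ]Fᵢ be the finitely many such conclusions in a given proof. By soundness they are valid.

Throughout the proof, replace each modal formula [α]G by the disjunction of those Fᵢ for which αᵢ = α and Fᵢ → G is valid. The conclusions of the four rules become valid. So do the conclusions [α]F → [α]G of generalization, whose premise F → G is valid. The remaining rules are propositional or arithmetical and preserve validity.

Hence Pre implies a finite disjunction of invariants, each contained in Post. This disjunction is the required S. Any extra free variables in it are constant along the flow and may be set to 0. ∎

### Proof of Theorem D

*Necessity.* Interpret the modalities by weak runs. The modal principles remain sound. Rule dW is sound because weak runs end in H. Rule dG is sound because weak runs lift to ghost extensions. Rule dI is sound because weak runs start in H and its derivative condition holds at all but finitely many times.

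For dC, suppose C holds after every weak run from a given state. Along such a run, C then holds at every time at which H holds. So the run is also a weak run for H∧C. Thus every theorem of 𝒦 is valid for weak runs.

*Sufficiency.* Use §6.2 and fix I. Take constants z = (c,b,z₁), and let {γ = 0} project onto the set of pairs (c,b) ∈ (H∩S)×(H∖S). Put

$$A_0=D\cap\{x=c\},\qquad B_0=D\cap\{x=b\}.$$

Points of B₀ have no past in A, since otherwise (−) gives a weak run leaving S. So Lemma 8 applies. In the formal proof we regard b as a vector of parameters and all other new variables as ghosts.

Let ψ be P₀ ≥ 0 ∧ P₂ ≥ 0. We prove ψ invariant in the extension by dI for P₀, a cut with P₀ ≥ 0, and dI for P₂. The cut is unnecessary if H is closed.

By Lemma 8, ψ implies x ≠ b. Also, ghost values satisfying ψ exist whenever x ∈ H∩S∩X_I and b ∈ H∖S. Using dG and a case split over I, we derive

$$x\in H\cap S\ \wedge\ b\in H\setminus S\ \to\ [x'=f\,\&\,H]\;x\ne b .$$

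If b ∉ H∖S, this fact is preserved along the flow, and dW gives [x′=f & H](x = b → x ∈ S). Combining the two cases,

$$x\in H\cap S\ \to\ \forall b\,[x'=f\,\&\,H](x=b\to x\in S).$$

The Barcan formula yields H∧S → [x′=f & H]S. If H is false initially, dI proves the postcondition −1 ≥ 0, and hence S. ∎

## 8. Proof of Theorem E

The encoding uses ideas of Richardson [Ri] and Laczkovich [L].

Let K₁, K₂ ⊆ ℕ be disjoint, recursively enumerable and recursively inseparable. By Matiyasevich's theorem [M], there are integer polynomials p₁, p₂ such that e ∈ Kᵢ if and only if pᵢ(e,k) = 0 for some k ∈ ℤᵐ.

Choose a polynomial M(e,ξ) ≥ 1 so large that |pᵢ(e,ξ) − pᵢ(e,k)| < 1/2 whenever |ξⱼ−kⱼ| ≤ (1+|ξⱼ|)/M for all j. Put

$$G_i=4p_i(e,\xi)^2+(2\theta-7)^2+M^2\Big(\sin^2\theta+\sum_j\sin^2(\theta\xi_j)\Big)-1 .$$

If pᵢ(e,k) = 0, then Gᵢ < 0 at (θ,ξ) = (π,k).

Conversely, suppose Gᵢ ≤ 0. Then θ ∈ [3,4], so |θ−π| ≤ 2/M. Also |θξⱼ − πkⱼ| ≤ 2/M for some integers kⱼ. Hence |ξⱼ−kⱼ| ≤ (1+|ξⱼ|)/M. Since |pᵢ(e,ξ)| ≤ 1/2, we get |pᵢ(e,k)| < 1, and so e ∈ Kᵢ.

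The curve θ = 4 sin t, ξⱼ = t sin(t²ʲ⁺¹), for t ≥ 0, is dense in [−4,4]×ℝᵐ. To see this, choose a large t giving the desired θ. For j = 1,…,m in turn, change t by O(t⁻²ʲ) to give ξⱼ its desired value. This moves the earlier coordinates by only O(1/t).

The functions e and t, together with the sines and cosines of t, t²ʲ⁺¹, θ and θξⱼ, solve a fixed polynomial system x′ = f₀(x) with rational initial values. The Gᵢ are polynomials in x. Let f be f₀ together with

$$z'=-z^2\dot G_1,\qquad z(0)=1/G_1(x(0))>0 .$$

Then z = 1/G₁ along the solution. Put Post = {G₂ > 0}.

If e ∈ K₂, then G₁ stays positive. The solution is global, and by density it leaves Post.

If e ∈ K₁, the solution x(t) of f₀ has G₂ > 0 at all times and G₁ < 0 at some time T. Let L be a Lipschitz constant for f₀ on a ball containing x([0,T]) in its interior. Fix an integer l > (1+T)(L+1) and a small rational ε > 0. Choose a polynomial curve χ with χ(0) = x(0), so C¹-close to x that |χ−x| < ε and |χ′−f₀(χ)| < ε on [0,T]. Consider the tube

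$$\{0\le t\le T,\quad |x-\chi(t)|\le\varepsilon(1+t)^l\}.$$

For small ε it lies in Post, and G₁ < 0 on its face t = T. On its lateral boundary, |x−χ| grows at a rate of at most L+1 times the radius, which is less than the growth rate of the radius. So solutions can leave the tube only through the face t = T.

The set {zG₁ = 1, z > 0} is invariant and misses that face. Its intersection with the tube is therefore a semialgebraic invariant inside Post containing the initial point.

An algorithm separating the two sets in Theorem E would thus separate K₁ from K₂. ∎
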